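\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[margin=1.05in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\DD}{{\cal D}}
\newcommand{\PP}{{\cal P}}
\newcommand{\FF}{{\cal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{An elementary proof of the Parisi formula\\ for the Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Panchenko's formula for the free energy of the Potts spin glass. We add a weak Gaussian field with finitely many levels and choose its strength by maximizing a penalized free energy. Gaussian integration by parts then shows that the overlap matrix of two replicas that split at a typical level is nearly deterministic. Its means form a monotone sequence of positive-semidefinite matrices, which serves as the order parameter, and a single interpolation gives both bounds. The proof uses no ultrametricity, synchronization, probability cascades or stochastic calculus.
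\end{abstract}

\section{Introduction and main results}

In the Potts spin glass \cite{ES}, each of $N$ sites is in one of $\kappa$ states, and two sites interact when their states agree. The Hamiltonian of a configuration $\sigma\in\{1,\ldots,\kappa\}^N$ is
\begin{equation}
H_N(\sigma)=\frac{1}{\sqrt N}\sum_{1\le i,j\le N}g_{ij}\I(\sigma_i=\sigma_j),
\end{equation}
with independent standard Gaussian couplings $g_{ij}$, and the free energy at inverse temperature $\beta>0$ is
\begin{equation}
F_N=\frac1N\,\e\log\sum_\sigma\exp\beta H_N(\sigma).
\end{equation}
Up to scaling and a random shift, the case $\kappa=2$ is the Sherrington-Kirkpatrick model \cite{SK}, for which the limit of $F_N$ was predicted by Parisi \cite{Parisi} and established by Guerra \cite{Guerra} and Talagrand \cite{TPF}.

For general $\kappa$ the limit was found by Panchenko \cite{PPotts}. His lower bound rests on a new family of Ghirlanda-Guerra identities \cite{GG}, the ultrametricity theorem \cite{PUltra}, and a synchronization theorem for blocks of overlaps. The later treatments \cite{PVS,Chen,BS} rely on the same structural results. More recently, an argument of Aronow and Lopatto \cite{AL} has been developed, for general non-convex models, into a way of controlling overlaps conditionally on the level of an external cascade \cite{Ho,BM,CHI}; see also \cite{EK}. That method avoids the Ghirlanda-Guerra identities, and works instead with the Parisi equation of the whole $N$-spin system, its diffusion, and a log-concavity estimate. Closest to the present paper is the proof of the M\'ezard-Parisi formula for diluted Ising models in \cite{OAI}, which uses an auxiliary hierarchy of finite depth and expansions over replica trees. Here we show that the Potts formula can be reached with Jensen's inequality and Gaussian integration by parts.

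Let $\DD$ be the set of probability vectors $d=(d_1,\ldots,d_\kappa)$. Let $\Sigma_N(d)$ be the set of configurations with exactly $Nd_k$ sites in state $k$ for every $k$, and let $\DD_N$ consist of those $d$ for which this set is not empty. The overlap of two configurations is the $\kappa\times\kappa$ matrix $R$ with entries
\begin{equation}
R^{k,k'}=\frac1N\sum_{i\le N}\I(\sigma^1_i=k)\I(\sigma^2_i=k').
\end{equation}
We write $\|\cdot\|$ for the Hilbert-Schmidt norm of a matrix and $|\cdot|$ for the Euclidean norm of a vector. Then $\|R\|\le1$ and $\e H_N(\sigma^1)H_N(\sigma^2)=N\|R\|^2$.

The idea of the proof is as follows. We expose the system to a weak Gaussian field that is revealed in $r$ steps, and average over these steps as in the Parisi recursion. The conditional mean of the configuration after $p$ steps is a bounded martingale in $p$, so most of its increments are small when $r$ is large. We will see that the increment at step $p$ controls the fluctuations of $R$ for two replicas that share the first $p$ steps (Theorem \ref{Th2} below). The mean of $R$ is the expected Gram matrix of the martingale, so it is automatically symmetric, positive-semidefinite and non-decreasing in $p$.

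To state the formula, fix $d\in\DD$ and $r\ge1$, and consider sequences
\begin{equation}
0=x_{-1}\le x_0\le\ldots\le x_r=1,\qquad 0=\gamma_0\le\gamma_1\le\ldots\le\gamma_r=\diag(d),
\label{seq}
\end{equation}
where the $\gamma_p$ are symmetric $\kappa\times\kappa$ matrices in the positive-semidefinite order. Let $z_1,\ldots,z_r$ be independent centered Gaussian vectors in $\Reals^\kappa$ with $\Cov(z_p)=2(\gamma_p-\gamma_{p-1})$. For $\lambda\in\Reals^\kappa$, set
$$
X_r=\log\sum_{k\le\kappa}\exp\Bigl(\beta\sum_{p=1}^r z_p(k)+\lambda_k\Bigr)
$$
and, for $p=r-1,\ldots,0$,
\begin{equation}
X_p=\frac1{x_p}\log\e_p\exp x_pX_{p+1},
\label{rec}
\end{equation}
where $\e_p$ integrates out $z_{p+1}$, and $X_p=\e_pX_{p+1}$ if $x_p=0$. Write $\Phi(\lambda)=X_0$ and
\begin{equation}
\PP(\lambda,d,r,x,\gamma)=\Phi(\lambda)-\lambda\cdot d-\Theta,\qquad
\Theta=\frac{\beta^2}{2}\sum_{p=0}^{r-1}x_p\bigl(\|\gamma_{p+1}\|^2-\|\gamma_p\|^2\bigr).
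\end{equation}
Finally, let $\Gamma^+(d)$ be the set of symmetric positive-semidefinite matrices with non-negative entries and row sums $d_1,\ldots,d_\kappa$.

\begin{theorem}[Panchenko \cite{PPotts}]\label{Th1}
For all $\kappa\ge1$ and $\beta>0$,
\begin{equation}
\lim_{N\to\infty}F_N=\sup_{d\in\DD}\ \inf_{\lambda,r,x,\gamma}\PP(\lambda,d,r,x,\gamma).
\label{main}
\end{equation}
The formula also holds with the infimum restricted to $\gamma_1,\ldots,\gamma_r\in\Gamma^+(d)$.
\end{theorem}

\noindent\emph{Remark 1.} Adding a constant to all the $\lambda_k$ does not change $\PP$, so one may take $\lambda_\kappa=0$ as in \cite{PPotts}. We prove the upper bound for all sequences (\ref{seq}) and the lower bound for the restricted ones. This covers every intermediate class, including the one in \cite[Theorem 1]{PPotts}, where the row sums are prescribed.

\medskip\noindent\emph{Remark 2.} Several ideas below come from earlier work. From \cite{OAI} we take the equally spaced auxiliary hierarchy, the recursion used to prove Lemma \ref{LemJ}, and the idea of comparing adjacent levels and averaging over the level. Obtaining concentration at a point where a paraboloid touches the free energy is a device of Mourrat \cite{Mourrat}, who used it for the opposite bound. The identity (\ref{cov}) is derived in the spirit of \cite{GG}, and (\ref{jac}) has a continuous counterpart in \cite[Section 3]{Ho}. The calculus of Section \ref{Sec2} is classical \cite{Guerra,TPF}. Our interpolation combines those of \cite{Guerra} and \cite{GT}, and the lower bound follows the scheme of \cite{ASS}, with a block of cavity spins as in \cite{PPotts}. What we add is the direct proof of Theorem \ref{Th2}, in a form that holds along the whole cavity interpolation, and the short proof of Lemma \ref{LemD}.

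\medskip\noindent\emph{Remark 3.} Only two textbook estimates are quoted: the Gaussian concentration inequality, and a lower bound on a multinomial probability. On the other hand, our hierarchy is imposed from outside, and we do not recover the description of the limiting overlap array given in \cite{PPotts}.

\medskip
Section \ref{Sec2} collects the properties of the recursion (\ref{rec}). In Section \ref{Sec3} we set up the interpolation and obtain the upper bound, and in Section \ref{Sec4} we replace the constraint on the state sizes by a Lagrange multiplier. The main step, concentration of the overlap, is in Section \ref{Sec5}. The lower bound is completed in Section \ref{Sec6}.

\section{The recursion and its tilted measure}\label{Sec2}

Fix $x$ as in (\ref{seq}) and let $w_p=x_p-x_{p-1}$. Let $\omega_1,\ldots,\omega_r$ be independent finite-dimensional standard Gaussian vectors. We say that the coordinates of $\omega_j$ are at \emph{level} $j$, and write $\FF_p$ for the $\sigma$-algebra generated by $\omega_1,\ldots,\omega_p$. A \emph{Hamiltonian} on a finite set $S$ is a function
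$$
H(\sigma)=b_0(\sigma)+\sum_{j=1}^r\omega_j\cdot b_j(\sigma)
$$
with non-random coefficients. It is \emph{centered} if $b_0=0$. Hamiltonians are called \emph{independent} if they involve disjoint sets of Gaussian coordinates. Starting from $X_r=\log\sum_{\sigma\in S}e^{H(\sigma)}$, apply (\ref{rec}) with $\e_p$ integrating out $\omega_{p+1}$, and set
$$
\Psi(H)=\Psi_S(H)=X_0.
$$

The \emph{tilted measure} of $H$ is the following law of $(\omega_1,\ldots,\omega_r,\sigma)$. Given $\FF_p$, the vector $\omega_{p+1}$ has density $\exp x_p(X_{p+1}-X_p)$ with respect to the Gaussian law. Given $\FF_r$, the configuration $\sigma$ has probability $\exp(H(\sigma)-X_r)$. We denote the expectation under this measure by $\la\,\cdot\,\ra$, and the conditional expectation given $\FF_p$ by $\la\,\cdot\,\ra_p$. Multiplying the densities, we see that the conditional density of $(\omega_{p+1},\ldots,\omega_r,\sigma)$ given $\FF_p$ is
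\begin{equation}
\exp\Bigl(H(\sigma)-x_pX_p-\sum_{q>p}w_qX_q\Bigr).
\label{dens}
\end{equation}
We write $\la\,\cdot\,\ra^{(p)}$ for the full expectation over two replicas $\sigma^1,\sigma^2$ that share $\omega_1,\ldots,\omega_p$ and are then continued independently according to (\ref{dens}).

Three properties follow from the definition by backward induction on $p$. First, restricting $H$ to a subset of $S$ can only decrease $\Psi$. Second, if $H$ is a sum of independent Hamiltonians on the factors of a product set, then $\Psi$ is additive and the tilted measure is a product. Third,
\begin{equation}
\partial X_p=\la\partial H\ra_p,
\label{der}
\end{equation}
where $\partial$ is the derivative in a parameter of $H$ or in a coordinate at a level $j\le p$. Each $X_p$ is smooth and Lipschitz in $\omega$, which justifies the differentiations and integrations by parts below.

\begin{lemma}\label{LemJ}
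Suppose that $x_0>0$. For any Hamiltonians $H$ and $V$,
$$
\Psi(H+V)-\Psi(H)\ge\frac1{x_0}\log\bigl\la e^{x_0V}\bigr\ra,
$$
where the average is over the tilted measure of $H$. The same holds if $V=0$ on a non-empty subset of $S$ and $V=-\infty$ elsewhere.
\end{lemma}
\textbf{Proof.} Let $W_p=\exp(X_p(H+V)-X_p(H))$. By definition, $W_r=\la e^V\ra_r$ and $W_p^{x_p}=\la W_{p+1}^{x_p}\ra_p$. Since $x_0\le x_p\le1$, Jensen's inequality gives $W_r^{x_0}\ge\la e^{x_0V}\ra_r$ and $W_p^{x_0}\ge\la W_{p+1}^{x_0}\ra_p$. Hence $W_0^{x_0}\ge\la e^{x_0V}\ra$.
\qed

Next, let $g$ be a block of coordinates at level $j$ that enters $H$ through the term $g\cdot b(\sigma)$. By (\ref{der}), the gradient in $g$ of the exponent in (\ref{dens}), for $p=0$, is $b-\sum_{q\ge j}w_q\la b\ra_q$. Therefore, for a bounded vector function $f(\omega,\sigma)$ with bounded derivatives, Gaussian integration by parts gives
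\begin{equation}
\la g\cdot f\ra=\Bigl\la f\cdot\Bigl(b-\sum_{q\ge j}w_q\la b\ra_q\Bigr)\Bigr\ra+\la\operatorname{div}_gf\ra.
\label{ibp}
\end{equation}
In particular,
\begin{equation}
\la g\cdot b\ra=\la|b|^2\ra-\sum_{q\ge j}w_q\bigl\la b(\sigma^1)\cdot b(\sigma^2)\bigr\ra^{(q)}\in\bigl[0,\la|b|^2\ra\bigr],
\label{ibp2}
\end{equation}
because $\la b(\sigma^1)\cdot b(\sigma^2)\ra^{(q)}=\la|\la b\ra_q|^2\ra$. If $V$ is centered and independent of $H$, then (\ref{der}) and (\ref{ibp2}) show that $\frac{d}{ds}\Psi(H+sV)$ lies between $0$ and $s\max_\sigma\e V(\sigma)^2$ for $s>0$. Thus
\begin{equation}
\Psi(H)\le\Psi(H+V)\le\Psi(H)+\frac12\max_\sigma\e V(\sigma)^2.
\label{add}
\end{equation}

\begin{lemma}\label{LemI}
Let $H^0,H^1,h$ be independent centered Hamiltonians. Let $b^0_j,b^1_j$ be the coefficients of $H^0,H^1$, and set
$$
\Delta_p(\sigma^1,\sigma^2)=\sum_{j\le p}\bigl(b^1_j(\sigma^1)\cdot b^1_j(\sigma^2)-b^0_j(\sigma^1)\cdot b^0_j(\sigma^2)\bigr).
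$$
Then, for $0<t<1$ and with averages over the tilted measure of the Hamiltonian on the left,
$$
\frac{d}{dt}\Psi\bigl(\sqrt t\,H^1+\sqrt{1-t}\,H^0+h\bigr)=\frac12\bigl\la\Delta_r(\sigma,\sigma)\bigr\ra-\frac12\sum_{p=1}^rw_p\bigl\la\Delta_p(\sigma^1,\sigma^2)\bigr\ra^{(p)}.
$$
\end{lemma}
\textbf{Proof.} By (\ref{der}), the derivative equals $\la H^1\ra/(2\sqrt t)-\la H^0\ra/(2\sqrt{1-t})$. Apply (\ref{ibp2}) to each level of $H^1$ and $H^0$, and sum over the levels.
\qed

From now on, \emph{the couplings $g_{ij}$ are placed at level $1$}. If $Z=\sum_{\sigma\in S}e^{\beta H_N(\sigma)}$ for some $S\subseteq\{1,\ldots,\kappa\}^N$, this gives $\Psi_S(\beta H_N)=x_0^{-1}\log\e Z^{x_0}$, read as $\e\log Z$ when $x_0=0$. Recall that an $\ell$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\e e^{s(f-\e f)}\le e^{s^2\ell^2/2}$ \cite[Theorem 5.5]{BLM}. Since $\log Z$ is $\beta\sqrt N$-Lipschitz in the couplings,
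\begin{equation}
\e\log Z\le\frac1s\log\e Z^s\le\e\log Z+\frac{s\beta^2N}{2}\quad\mbox{for all } s>0.
\label{conc}
\end{equation}

\section{Upper bound by interpolation}\label{Sec3}

The following interpolation will serve for both bounds. Fix $d,r,x,\gamma$ as in (\ref{seq}). Take $N\ge0$, $M\ge1$, $d'\in\DD_N$ and $\delta\in\DD_M$. On the set $S=\Sigma_N(d')\times\Sigma_M(\delta)$ of pairs $(\sigma,\tau)$, consider two independent Hamiltonians,
\begin{equation}
H^1=\beta H_{N+M}(\sigma,\tau)+\beta\sqrt M\sum_{p=1}^ry_p,\qquad
H^0=\beta H_N(\sigma)+\beta\sum_{i\le M}\sum_{p=1}^rz_{p,i}(\tau_i).
\label{H01}
\end{equation}
Here the $z_{p,i}$ are independent copies of $z_p$ at level $p$, and $y_p$ is a centered Gaussian variable at level $p$ with variance
$$
\|\gamma_p\|^2-\|\gamma_{p-1}\|^2=\tr\bigl((\gamma_p-\gamma_{p-1})(\gamma_p+\gamma_{p-1})\bigr)\ge0.
$$
When $N=0$, the variable $\sigma$ and the terms involving it are absent. Let $R$ be the overlap of $\sigma^1,\sigma^2$, and $\rho$ the overlap of $\tau^1,\tau^2$. For $1\le p\le r$, the function in Lemma \ref{LemI} is
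\begin{align}
\Delta_p&=\beta^2\Bigl(\frac{\|NR+M\rho\|^2}{N+M}+M\|\gamma_p\|^2-N\|R\|^2-2M\tr(\gamma_p\rho)\Bigr)\nonumber\\
&=\beta^2M\Bigl(\|\rho-\gamma_p\|^2-\frac{N}{N+M}\|\rho-R\|^2\Bigr).
\label{Delta}
\end{align}
By additivity and the formula for the Gaussian Laplace transform, the variables $y_p$ contribute exactly $M\Theta$ to $\Psi(H^1)$. The second term of $H^0$ contributes $Mf_M(\delta)$ to $\Psi(H^0)$, where
$$
f_M(\delta)=\frac1M\Psi_{\Sigma_M(\delta)}\Bigl(\beta\sum_{i\le M}\sum_{p=1}^rz_{p,i}(\tau_i)\Bigr).
$$
To compare this with $\Phi$, let $H_\lambda(\tau)=\sum_{i\le M}\bigl(\beta\sum_pz_{p,i}(\tau_i)+\lambda_{\tau_i}\bigr)$. Then
\begin{equation}
\Psi_{\{1,\ldots,\kappa\}^M}(H_\lambda)=M\Phi(\lambda),\qquad
\Psi_{\Sigma_M(\delta)}(H_\lambda)=M\bigl(f_M(\delta)+\lambda\cdot\delta\bigr),
\label{free}
\end{equation}
and therefore $f_M(\delta)\le\Phi(\lambda)-\lambda\cdot\delta$.

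\medskip\noindent\textbf{Proof of the upper bound.} Take $N=0$, $h=0$ and $\delta=d\in\DD_M$. Then $\Delta_p\ge0$, and $\Delta_r(\tau,\tau)=0$ because the self-overlap is $\diag(d)=\gamma_r$. Lemma \ref{LemI} gives $\Psi(H^1)\le\Psi(H^0)$. Writing $Z_M(d)=\sum_{\tau\in\Sigma_M(d)}e^{\beta H_M(\tau)}$, we get
$$
\e\log Z_M(d)\le\Psi_{\Sigma_M(d)}(\beta H_M)\le M\bigl(f_M(d)-\Theta\bigr)\le M\PP(\lambda,d,r,x,\gamma)
$$
for all $\lambda,r,x,\gamma$. There are at most $(M+1)^\kappa$ vectors in $\DD_M$. Using (\ref{conc}) with $s=M^{-1/2}$ and the subadditivity of $t\mapsto t^s$,
$$
MF_M\le\frac1s\log\sum_{d\in\DD_M}\e Z_M(d)^s\le\max_{d\in\DD_M}\e\log Z_M(d)+\sqrt M\Bigl(\kappa\log(M+1)+\frac{\beta^2}2\Bigr).
$$
So $\limsup F_M$ is at most the right side of (\ref{main}).
\qed

\section{Releasing the constraint on the state sizes}\label{Sec4}

For the lower bound we need to estimate $f_M(\delta)$ from below when $\delta$ is close to $d$. By (\ref{add}),
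\begin{equation}
\Phi(\lambda)\ge\max_k\lambda_k\quad\mbox{and}\quad\Phi(0)\le\log\kappa+\beta^2.
\label{Phib}
\end{equation}

\begin{lemma}\label{LemD}
Let $x_0>0$ and $\theta\in[0,1]$. If $\delta\in\DD_M$ satisfies $\delta_k\ge\theta d_k$ for all $k$, then
$$
f_M(\delta)\ge\inf_\lambda\bigl(\Phi(\lambda)-\lambda\cdot d\bigr)-(1-\theta)(\log\kappa+\beta^2)-\frac{\kappa\log(M+1)}{x_0M}.
$$
\end{lemma}
\textbf{Proof.} Denote the infimum by $\Lambda$. By (\ref{Phib}), $0\le\Lambda\le\log\kappa+\beta^2$ and, for every $\lambda$,
$$
\Phi(\lambda)-\lambda\cdot\delta=\sum_k\delta_k\bigl(\Phi(\lambda)-\lambda_k\bigr)\ge\theta\sum_kd_k\bigl(\Phi(\lambda)-\lambda_k\bigr)\ge\theta\Lambda.
$$
Under the tilted measure of $H_\lambda$ on $\{1,\ldots,\kappa\}^M$, the spins $\tau_i$ are independent, and their common law is $\nabla\Phi(\lambda)$ by (\ref{der}). Let $P(\nu)$ be the probability that $M$ independent samples from $\nu\in\DD$ have empirical distribution $\delta$. Lemma \ref{LemJ} and (\ref{free}) give
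$$
f_M(\delta)\ge\Phi(\lambda)-\lambda\cdot\delta+\frac{\log P(\nabla\Phi(\lambda))}{x_0M}\ge\theta\Lambda+\frac{\log P(\nabla\Phi(\lambda))}{x_0M}.
$$
Let $\lambda^n$ minimize $\Phi(\lambda)-\lambda\cdot\delta+|\lambda|^2/n$. Then $|\lambda^n|^2\le n\Phi(0)$, so $\nabla\Phi(\lambda^n)=\delta-2\lambda^n/n\to\delta$. It remains to note that $P$ is continuous and that $P(\delta)\ge(M+1)^{-\kappa}$ \cite[Theorem 11.1.4]{CT}.
\qed

\section{Concentration of the overlap at a typical level}\label{Sec5}

For the rest of the paper, fix $r\ge3$ and $\eps>0$, and take
$$
w=\frac1{r+1},\qquad x_p=(p+1)w,
$$
so that all $w_p$ are equal to $w$. Fix also a sequence $d^N\in\DD_N$. The letter $L$ denotes constants that depend only on $\kappa$.

For $A\subseteq\{1,\ldots,\kappa\}$, define the vector
$$
a^A(\sigma)=N^{-1/2}\bigl(\I(\sigma_i\in A)\bigr)_{i\le N},
$$
and write $a^k$ for $a^{\{k\}}$. Thus $|a^A|\le1$ and $R^{k,k'}=a^k(\sigma^1)\cdot a^{k'}(\sigma^2)$. For each $A$ and $1\le j\le r$, let $g_{j,A}$ be a new standard Gaussian vector in $\Reals^N$ at level $j$. There are $J=r2^\kappa$ such vectors. For $u\in\Reals^J$, put
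$$
h_u(\sigma)=\sqrt N\sum_{j,A}u_{j,A}\,g_{j,A}\cdot a^A(\sigma),\qquad
\psi_N(u)=\Psi_{\Sigma_N(d^N)}(\beta H_N+h_u).
$$
We choose the strength of the perturbation by solving
\begin{equation}
B_N=\max_{u\in\Reals^J}\Bigl(\psi_N(u)-N\sum_{j,A}(u_{j,A}-\eps)^2\Bigr).
\label{BN}
\end{equation}
By (\ref{add}), $\psi_N(u)\le\psi_N(0)+N|u|^2/2$, so a maximizer $u^N$ exists. By (\ref{der}) and (\ref{ibp}), the derivative of $\psi_N$ in $u_{j,A}$ equals $N\vartheta u_{j,A}$, where
$$
\vartheta=\la|a^A|^2\ra-w\sum_{q\ge j}\bigl\la|\la a^A\ra_q|^2\bigr\ra\in[0,1].
$$
At the maximizer we have $2(u^N_{j,A}-\eps)=\vartheta u^N_{j,A}$, and hence
\begin{equation}
\eps\le u^N_{j,A}\le2\eps.
\label{urange}
\end{equation}

Using the tilted measure of $\beta H_N+h_{u^N}$ on $\Sigma_N(d^N)$, define
\begin{equation}
\gamma^N_0=0,\qquad\gamma^N_p=\la R\ra^{(p)}\ \mbox{ for }1\le p<r,\qquad\gamma^N_r=\diag(d^N).
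\label{gammaN}
\end{equation}
For $1\le p<r$, the entries of $\gamma^N_p$ are $\la\la a^k\ra_p\cdot\la a^{k'}\ra_p\ra$. So this matrix is symmetric, and its quadratic form at $v\in\Reals^\kappa$ is $\la|\la\sum_kv_ka^k\ra_p|^2\ra$. By Jensen's inequality, the form is non-decreasing in $p$ and is at most $\la|\sum_kv_ka^k|^2\ra=\sum_kv_k^2d^N_k$. Also, $R$ has non-negative entries and row sums $d^N$. Therefore
\begin{equation}
\gamma_0^N\le\gamma_1^N\le\ldots\le\gamma_r^N\quad\mbox{and}\quad\gamma^N_1,\ldots,\gamma^N_r\in\Gamma^+(d^N).
\label{mono}
\end{equation}

The next result says that the overlap is close to these matrices, in this system and in any other whose free energy differs from it by a bounded function of $u$.

\begin{theorem}\label{Th2}
Let $T$ be a finite set and let $H$ be a Hamiltonian on $\Sigma_N(d^N)\times T$ that does not involve the vectors $g_{j,A}$. Suppose that the function $u\mapsto\Psi(H+h_u)-\psi_N(u)$ takes its values in an interval of length $K$. Then, under the tilted measure of $H+h_{u^N}$,
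$$
\sum_{p=1}^rw\,\bigl\la\|R-\gamma^N_p\|\bigr\ra^{(p)}\le Lr^{-1/4}+o(1).
$$
Here $h_u$ and $R$ are functions of the components in $\Sigma_N(d^N)$, and $o(1)$ tends to zero as $N\to\infty$ at a rate that depends only on $\kappa,r,\eps$ and $K$.
\end{theorem}
\textbf{Proof.} Variances and covariances refer to the tilted measure. In the first three steps we fix $A$ and write $a=a^A(\sigma)$, $g_j=g_{j,A}$ and $u_j=u^N_{j,A}$.

\medskip\noindent\emph{Step 1. The perturbation concentrates.} Let
$$
\xi_j=\frac{g_j\cdot a}{u_j\sqrt N},\qquad c_j=\frac{2(u_j-\eps)}{u_j}.
$$
Replacing $u_j$ by $u_j+s$ adds $sNu_j\xi_j$ to the Hamiltonian. Since $u^N$ is a maximizer in (\ref{BN}), this increases $\psi_N$ by at most $N(su_jc_j+s^2)$. By the hypothesis and Lemma \ref{LemJ},
$$
\frac1w\log\bigl\la\exp(wsNu_j\xi_j)\bigr\ra\le N(su_jc_j+s^2)+K.
$$
Take $s=\pm N^{-1/2}$. Using $y^2\le e^y+e^{-y}$ and (\ref{urange}), we get
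\begin{equation}
\bigl\la(\xi_j-c_j)^2\bigr\ra\le\frac{2e^{w(1+K)}}{w^2\eps^2N}=o(1).
\label{xi}
\end{equation}
Note that the numbers $c_j$ do not depend on $H$.

\medskip\noindent\emph{Step 2. Integration by parts at two adjacent levels.} Define
$$
m_p=\la a\ra_p,\qquad U_p=a\cdot m_p,\qquad D_j=\frac{1}{u_j\sqrt N}\,a\cdot\nabla_{g_j}.
$$
Let $U$ be a function with bounded derivatives and $|U|\le1$. Formula (\ref{ibp}), with $b=u_j\sqrt N\,a$ and $f=Ua/(u_j\sqrt N)$, reads
$$
\la\xi_jU\ra=\Bigl\la U\Bigl(|a|^2-w\sum_{q\ge j}U_q\Bigr)\Bigr\ra+\la D_jU\ra.
$$
Subtracting this for $j=q$ from the same identity for $j=q+1$, where $1\le q<r$, gives
$$
\bigl\la(\xi_{q+1}-\xi_q)U\bigr\ra=w\la U_qU\ra+\bigl\la(D_{q+1}-D_q)U\bigr\ra.
$$
By (\ref{xi}), the left side is $(c_{q+1}-c_q)\la U\ra+o(1)$. The case $U=1$ yields
\begin{equation}
\la|m_q|^2\ra=\la U_q\ra=\frac{c_{q+1}-c_q}{w}+o(1),
\label{mean}
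\end{equation}
and the general case then becomes
\begin{equation}
w\Cov(U_q,U)=\bigl\la(D_q-D_{q+1})U\bigr\ra+o(1).
\label{cov}
\end{equation}

\medskip\noindent\emph{Step 3. Martingale increments control the fluctuations.} Let $1\le p\le r-2$. We apply (\ref{cov}) twice with $U=U_p$. As a function of $(\omega,\sigma)$, $U_p$ does not involve $g_j$ for $j>p$, so $D_jU_p=0$ for such $j$. Its derivatives are bounded, by the computation in (\ref{jac}) below.

The choice $q=p+1$ gives $\Cov(U_{p+1},U_p)=o(1)$. Therefore
\begin{equation}
\Var U_p\le\Var(U_{p+1}-U_p)+o(1)\le\bigl\la|m_{p+1}-m_p|^2\bigr\ra+o(1).
\label{varU}
\end{equation}

The choice $q=p$ gives $w\Var U_p=\la D_pU_p\ra+o(1)$. To compute the last average, we differentiate the density (\ref{dens}) using (\ref{der}). The Jacobian matrix of $m_p$ with respect to $g_p$, divided by $u_p\sqrt N$, equals
\begin{equation}
\Bigl\la a\Bigl(a-x_pm_p-w\sum_{q>p}m_q\Bigr)^{\!\top}\Bigr\ra_p
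=\la aa^\top\ra_p-x_pm_pm_p^\top-w\sum_{q>p}\la m_qm_q^\top\ra_p.
\label{jac}
\end{equation}
Since $\la m_qm_q^\top\ra_p\le\la aa^\top\ra_p$ and $w(r-p)=1-x_p$, this matrix is at least $x_pC_p$, where
$$
C_p=\la aa^\top\ra_p-m_pm_p^\top
$$
is the conditional covariance of $a$. Now $D_pU_p$ is the quadratic form of (\ref{jac}) at $a$. As $\la aa^\top\ra_p\ge C_p\ge0$ and $x_p\ge w$,
$$
\la D_pU_p\ra\ge x_p\la a^\top C_pa\ra=x_p\bigl\la\tr\bigl(C_p\la aa^\top\ra_p\bigr)\bigr\ra\ge w\bigl\la\|C_p\|^2\bigr\ra.
$$
Thus $\la\|C_p\|^2\ra\le\Var U_p+o(1)$. We also have $\Var(|m_p|^2)\le\Var U_p$, because $|m_p|^2=\la U_p\ra_p$.

We now restore the index $A$ and set $\eta_p=\sum_A\la|m^A_{p+1}-m^A_p|^2\ra$. By (\ref{varU}), for every $A$,
\begin{equation}
\bigl\la\|C^A_p\|^2\bigr\ra\le\eta_p+o(1),\qquad\Var\bigl(|m^A_p|^2\bigr)\le\eta_p+o(1).
\label{key}
\end{equation}
Each $(m_p^A)_p$ is a martingale in the unit ball, so orthogonality of increments gives $\sum_p\eta_p\le2^\kappa$.

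\medskip\noindent\emph{Step 4. The overlap matrix.} Let $G_p$ be the Gram matrix with entries $m^k_p\cdot m^{k'}_p$, and write
$$
R^{k,k'}-G_p^{k,k'}=\bigl(a^k(\sigma^1)-m^k_p\bigr)\cdot a^{k'}(\sigma^2)+m^k_p\cdot\bigl(a^{k'}(\sigma^2)-m^{k'}_p\bigr).
$$
Given $\FF_p$, the replicas are independent, so the two terms have conditional second moments at most $\|C^k_p\|$ and $\|C^{k'}_p\|$. By the first bound in (\ref{key}),
$$
\bigl\la\|R-G_p\|\bigr\ra^{(p)}\le L\eta_p^{1/4}+o(1).
$$
The entries of $G_p$ are fixed linear combinations of the numbers $|m^A_p|^2$, since for $k\ne k'$
$$
2m^k_p\cdot m^{k'}_p=|m_p^{\{k,k'\}}|^2-|m^k_p|^2-|m^{k'}_p|^2.
$$
Hence the second bound in (\ref{key}) gives $\la\|G_p-\la G_p\ra\|\ra\le L\eta_p^{1/2}+o(1)$, and (\ref{mean}) shows that $\la G_p\ra$ is within $o(1)$ of a matrix that does not depend on $H$. The system used to define (\ref{gammaN}) satisfies our hypothesis, with $T$ a single point and $H=\beta H_N$, and in that system $\la G_p\ra=\gamma^N_p$. So $\la G_p\ra=\gamma^N_p+o(1)$ for every admissible $H$. Altogether, as $\eta_p\le2^\kappa$,
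$$
\bigl\la\|R-\gamma^N_p\|\bigr\ra^{(p)}\le L\eta_p^{1/4}+o(1)\quad\mbox{for }1\le p\le r-2.
$$
By Jensen's inequality, $\sum_pw\eta_p^{1/4}\le(2^\kappa w)^{1/4}$. The levels $p=r-1$ and $p=r$ contribute at most $4w$, and the theorem follows.
\qed

\section{Lower bound by adding a block of spins}\label{Sec6}

Fix $d\in\DD$, and let $\PP^+(d)$ be the infimum of $\PP(\lambda,d,r,x,\gamma)$ over all choices of $\lambda,r,x,\gamma$ with $\gamma_1,\ldots,\gamma_r\in\Gamma^+(d)$. To finish the proof of Theorem \ref{Th1}, we must show that $\liminf F_N\ge\PP^+(d)$.

We use the construction of Section \ref{Sec5} with $d^N$ defined by
$$
Nd^N_k=\lfloor N(d_1+\ldots+d_k)\rfloor-\lfloor N(d_1+\ldots+d_{k-1})\rfloor.
$$
Then $|Nd^N_k-Nd_k|\le1$, and $d^N_k=0$ whenever $d_k=0$. Fix $M$ so large that
$$
\theta_M:=1-\frac{2}{M\min\{d_k:d_k>0\}}>0,
$$
and define $\delta=\delta(N)$ by $M\delta=(N+M)d^{N+M}-Nd^N$. This vector satisfies $\delta_k\ge\theta_Md_k$ for all $k$. In particular, $\delta\in\DD_M$ and
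\begin{equation}
S:=\Sigma_N(d^N)\times\Sigma_M(\delta)\subseteq\Sigma_{N+M}(d^{N+M}).
\label{incl}
\end{equation}

By (\ref{add}), (\ref{urange}) and (\ref{conc}),
$$
B_N\le\psi_N(u^N)\le\psi_N(0)+2NJ\eps^2\le N\Bigl(F_N+\frac{\beta^2w}{2}+2J\eps^2\Bigr).
$$
Using $u^N$ as a trial point in the definition of $B_{N+M}$, we also have
$$
B_{N+M}-B_N\ge\psi_{N+M}(u^N)-\psi_N(u^N)-MJ\eps^2.
$$
Summing increments shows that $\liminf B_N/N\ge\liminf(B_{N+M}-B_N)/M$. Therefore
\begin{equation}
\liminf_{N\to\infty}F_N\ge\liminf_{N\to\infty}\frac{\psi_{N+M}(u^N)-\psi_N(u^N)}{M}-\frac{\beta^2w}{2}-3J\eps^2.
\label{ass}
\end{equation}
Pass to a subsequence that realizes the lower limit on the right and along which each $\gamma^N_p$ converges to some $\gamma_p$. By (\ref{mono}), the sequence $\gamma$ satisfies (\ref{seq}), and $\gamma_1,\ldots,\gamma_r\in\Gamma^+(d)$.

With this $\gamma$, consider the Hamiltonians (\ref{H01}) on the set (\ref{incl}), and let
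$$
\varphi(t,u)=\Psi_S\bigl(\sqrt t\,H^1+\sqrt{1-t}\,H^0+h_u(\sigma)\bigr).
$$
At the endpoints,
\begin{equation}
\varphi(0,u)=\psi_N(u)+Mf_M(\delta),\qquad\varphi(1,u)\le\psi_{N+M}(u)+M\Theta.
\label{ends}
\end{equation}
The equality follows from additivity. For the inequality, note that the perturbation of the system of size $N+M$ is $h_u(\sigma)$ plus an independent centered function of $\tau$. Removing that function does not increase $\Psi$, by (\ref{add}), and neither does restricting to $S$.

The matrices $R$, $\rho$ and $\gamma_p$ have norm at most $1$, so (\ref{Delta}) implies
\begin{equation}
|\Delta_p|\le4\beta^2M\quad\mbox{and}\quad|\Delta_p|\le4\beta^2M\Bigl(\|R-\gamma_p\|+\frac MN\Bigr).
\label{Db}
\end{equation}
By the first bound and Lemma \ref{LemI}, $|\varphi(t,u)-\varphi(0,u)|\le4\beta^2M$ for all $t$ and $u$. In view of (\ref{ends}), Theorem \ref{Th2} applies to $H=\sqrt t\,H^1+\sqrt{1-t}\,H^0$ for every $t$, with $T=\Sigma_M(\delta)$ and $K=8\beta^2M$.

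Now insert the second bound of (\ref{Db}) into Lemma \ref{LemI} at $u=u^N$. The one-replica term is $o(1)$, because the self-overlap $\diag(d^N)$ converges to $\gamma_r$. The two-replica terms are bounded by Theorem \ref{Th2}, because $\gamma^N_p\to\gamma_p$. We obtain, uniformly in $t\in(0,1)$,
$$
|\partial_t\varphi(t,u^N)|\le L\beta^2Mr^{-1/4}+o(1).
$$
Integrating in $t$ and using (\ref{ends}),
$$
\frac{\psi_{N+M}(u^N)-\psi_N(u^N)}{M}\ge f_M(\delta)-\Theta-L\beta^2r^{-1/4}-o(1).
$$
Together with Lemma \ref{LemD} and (\ref{ass}), this gives
$$
\liminf_{N\to\infty}F_N\ge\PP^+(d)-(1-\theta_M)(\log\kappa+\beta^2)-\frac{\kappa\log(M+1)}{wM}-3J\eps^2-L\beta^2r^{-1/4}.
$$
Let $M\to\infty$ and $\eps\downarrow0$ with $r$ fixed, and then let $r\to\infty$. Since $d\in\DD$ was arbitrary, $\liminf F_N\ge\sup_d\PP^+(d)$. Combined with the upper bound of Section \ref{Sec3}, this proves both statements of Theorem \ref{Th1}.
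\qed

\end{document}
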